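\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hs}{\mathfrak{h}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\hx}{\hat{x}}
\newcommand{\bq}{\bar{q}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\title{First-Order Optimal BICM Constellations for Arbitrary Codes and Input Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
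\maketitle

\begin{abstract}
For independent bits, the generalized mutual information (GMI) of bit-interleaved coded modulation (BICM) is known to attain the Shannon limit $-1.59$~dB exactly for the zero-mean linear projections of a hypercube. The GMI, however, is only the rate of one random-coding ensemble. This paper answers the same question for the capacity of the BICM receiver, that is, for the best code with a given input distribution. The alphabet, labeling, dimension, and dependence between the bits are arbitrary. The Shannon limit is attainable if and only if the input is a limit of positive combinations of the residuals of the decoding metric along a chain of increasingly fine observations. The hypercube condition is the case of a single trivial observation. In one dimension, the exact minimum energy per bit is found whenever the first-order metrics are distinct, and an open set of zero-mean alphabets is optimal. In two or more dimensions, with at least three uniform bits, almost every alphabet misses the limit regardless of the code.
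\end{abstract}

\section{Introduction}

Bit-interleaved coded modulation (BICM) \cite{Zehavi,Caire} combines a nonbinary constellation with a receiver that scores each label bit separately. This receiver is a mismatched decoder \cite{Martinez09}, and its performance is usually measured by the generalized mutual information (GMI).

At low signal-to-noise ratio (SNR), the benchmark is the Shannon limit (SL) of $-1.59$~dB \cite{Verdu}. The GMI of Gray-labeled pulse amplitude modulation (PAM) misses it by up to $1.25$~dB \cite{Martinez08}. Agrell and Alvarado determined the constellations whose GMI attains it, first for uniform bits \cite{AA11} and then for independent, possibly biased bits \cite[Ths.~10 and~11]{AA13}. They are the zero-mean linear projections of a hypercube.

That theorem has two restrictions. First, it assumes independent bits, although dependent bits give higher rates \cite{Bocherer}. Second, the GMI is a lower bound on what the receiver can achieve, so the ``only if'' part does not exclude better codes. Constant-composition codes already improve on the GMI of BICM \cite{Peng,Martinez15}. For general mismatched decoders, multiuser and superposition codes give further gains \cite{Lapidoth,SB15,Scarlett16}, auxiliary channels give upper bounds \cite{Kangarshahi,SB20}, and the capacity per unit cost has been studied in \cite{Ganti}. No single-letter formula for the mismatch capacity is known; see \cite{Survey}, and \cite{Molina} for a recent multiletter formula for stochastic decoders.

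Both restrictions are removed here. Theorem~\ref{th:gmi} extends the GMI characterization to dependent bits. The main result, Theorem~\ref{th:main}, is a single-letter necessary and sufficient condition for the \emph{capacity} of the BICM receiver to attain the SL. It holds for every constellation. Its converse covers all codes, including those that lose a vanishing fraction of the rate as the SNR tends to zero. Theorems~\ref{th:1d} and \ref{th:generic} work out the condition in one and in several dimensions.

\section{Preliminaries}

\subsection{Notation}

Logarithms are natural. The element-wise product is $\circ$, and $C$ denotes a constant that may change from line to line. We write $\Var(v|G)=\E\|v-\E[v|G]\|^2$. The divergence of the conditional law of $Y$ given $U$ from a law $\gamma$, averaged over $U$, is $D(Y\|\gamma|U)$.

A \emph{noisy observation} of $G$ is the output of a channel with input $G$ that uses fresh randomness. A \emph{posterior sample} of $G$ given $Y$ is drawn with fresh randomness from the conditional law of $G$ given $Y$. If $G'$ is such a sample, then $(G,G',Y)$ and $(G',G,Y)$ have the same law.

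\subsection{System Model}

A \emph{constellation} consists of a finite index set $\cA$, points $x_a\in\R^N$, distinct labels $(c_{a,1},\ldots,c_{a,m})\in\{0,1\}^m$, and probabilities $P_a>0$. Not all labels need to occur, and $P$ need not be a product distribution. Let $A\sim P$, $X=x_A$, and $C_k=c_{A,k}$, and normalize $\E\|X\|^2=1$.

The channel is that of \cite{AA13}. It is memoryless, with output $O=(Y,H)$ and
\[
Y=\eps H\circ X+Z .
\]
The noise $Z$ is standard Gaussian. The fading vector $H$ has finite moments of all orders and $\E H_i^2=1$, and $H$, $X$, and $Z$ are independent. Constant $H$ is allowed. The SNR is $\rho=\eps^2/2$. Let $Q_a$ be the law of $O$ given $A=a$, and let $Q$ be its law for $\eps=0$.

The BICM metric of the symbol $a$ is, up to a term that does not depend on $a$,
\begin{equation}\label{metric}
q_a(y,h)=\sum_{k=1}^m\log\E\big[e^{\eps\ip{h\circ X}{y}-\eps^2\|h\circ X\|^2/2}\,\big|\,C_k=c_{a,k}\big].
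\end{equation}
The decoder selects the codeword $\ba\in\cA^n$ that maximizes $\sum_t q_{a_t}(O_t)$. Ties count as errors. Any fixed interleaver is regarded as part of the code.

\begin{definition}[Capacity and FOO]
The capacity $\mathsf C(\rho)$ is the supremum of the rates achieved under this decoder, with vanishing maximal error probability, by constant-composition codes whose composition tends to $P$. Let $\alpha_-$ and $\alpha_+$ be the lower and upper limits of $\mathsf C(\rho)/\rho$ as $\rho\to0$. The constellation is \emph{first-order optimal} (FOO) if $\alpha_-=1$. It is \emph{GMI-FOO} if $I_{\rm GMI}(\rho)/\rho\to1$, where
\[
I_{\rm GMI}(\rho)=\sup_{s\ge0}\E\Big[s\,q_A(O)-\log\sum_aP_ae^{s\,q_a(O)}\Big].
\]
\end{definition}

A slope $\alpha$ corresponds to an energy per bit of $(\log 2)/\alpha$ times the noise density, so $\alpha=1$ is the SL. What is called FOO in \cite{AA13} is GMI-FOO here. By expurgation, $\mathsf C$ is unchanged if the average error probability is used, or if the codeword types are only required to approach $P$.

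\subsection{The Metric at Low SNR}

Let $\cH$ be the Hilbert space of zero-mean functions in $L^2(Q)$. A vector $x\in\R^N$ is identified with the function $\ip{h\circ x}{y}$, which preserves norms.

A function of $O$, possibly depending on $\eps$, is \emph{tame} if it is bounded by a fixed polynomial in $\|y\|$ and $\|h\|$. For functions, $O(\eps^j)$ means $\eps^j$ times a tame function. The $\eps$-derivatives of $dQ_a/dQ$ are this ratio times polynomials. Hence $Q_a$ is within $O(\eps)$ of $Q$ in total variation, and for tame $f$,
\begin{equation}\label{expand}
\E_{Q_a}f=\E_Qf+\eps\ip{x_a}{f}+O(\eps^2).
\end{equation}

On a constant-composition code, $q_a$ may be replaced by $\bq_a=q_a-\E_Qq_a$. The function \eqref{metric} is analytic in $\eps$ with tame derivatives, so for every $j$,
\[
\bq_a=\sum_{i=1}^j\eps^iv_a^{(i)}+O(\eps^{j+1}),\qquad v_a^{(i)}\in\cH .
\]
The \emph{first-order metric} is the vector
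\[
v_a=v_a^{(1)}=\sum_{k=1}^m\E[X|C_k=c_{a,k}],
\]
and we put $V=v_A-\E v_A$.

Write $a\equiv_ja'$ if $v_a^{(i)}=v_{a'}^{(i)}$ for all $i\le j$. These relations stabilize at some $j=r\ge1$. By analyticity, $a\equiv_ra'$ implies $\bq_a=\bq_{a'}$. For all other pairs, $\Delta_{aa'}=\bq_a-\bq_{a'}$ is nonzero for small $\eps$, and $\Delta_{aa'}/\|\Delta_{aa'}\|$ is tame and converges to a unit vector $e_{aa'}$.

For each $j\le r$, there are bounded functions $g_a^{(j)}\in\cH$, depending only on the $\equiv_j$-class of $a$, such that
\begin{equation}\label{gdef}
\ip{g^{(j)}_a-g^{(j)}_{a'}}{e_{aa'}}>0\quad\text{whenever }a\not\equiv_ja'.
\end{equation}
Indeed, $\sum_{i\le j}\eta^iv_a^{(i)}$ satisfies \eqref{gdef} for small $\eta>0$, and bounded functions are dense in $\cH$.

\section{BICM at Low SNR}

\subsection{The GMI for Arbitrary Distributions}

\begin{lemma}\label{lem:layer}
Let $U'$ be a finite random variable that is independent of $O$ given $A$, and let $U$ be a function of $U'$. Suppose that $\xi(U',o)=\eps\zeta_{U'}(o)+O(\eps^2)$ with tame $\zeta_{U'}\in\cH$, and that $\E[\xi(U',o)|U]=0$ for every fixed $o$. Put $\ell(U,o)=\log\E[e^{\xi(U',o)}|U]$. Then $\ell=O(\eps^2)$ and
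\[
\E[\xi(U',O)-\ell(U,O)]=\eps^2\E\big[\ip{X}{\zeta_{U'}}-\tfrac12\|\zeta_{U'}\|^2\big]+O(\eps^3).
\]
\end{lemma}
\begin{IEEEproof}
The cumulant $\ell$ is half the conditional variance of $\xi$, up to an error bounded by the cube of the range of $\xi$. Now apply \eqref{expand} to $\xi/\eps$ and to $\ell/\eps^2$.
\end{IEEEproof}

Omit any constant bits, let $S_k$ be $C_k$ normalized to zero mean and unit variance, and let $\Sigma=(\E S_kS_l)_{k,l}$.

\begin{theorem}\label{th:gmi}
If $V\ne0$, then
\[
\lim_{\rho\to0}\frac{I_{\rm GMI}(\rho)}{\rho}=\frac{(\E\ip XV)^2}{\E\|V\|^2}.
\]
The constellation is then GMI-FOO if and only if $X=\beta V$ for some $\beta>0$. Equivalently, $X=\sum_kS_kd_k$, where the matrix $\mathsf D$ with rows $d_k\in\R^N$ satisfies $\Sigma\mathsf D=\lambda\mathsf D$ for some $\lambda>0$.
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:layer}, the objective that defines $I_{\rm GMI}$, divided by $\rho$, tends to $2s\E\ip XV-s^2\E\|V\|^2$. These functions are concave in $s$, so their maxima converge too. Moreover, $\E\ip XV=\sum_k\E\|\E[X|C_k]-\E X\|^2>0$. The slope follows, and the Cauchy--Schwarz inequality gives the condition $X=\beta V$.

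This condition forces $X=\sum_kS_kd_k$, where the columns of $\mathsf D$ can be taken in the range of $\Sigma$. For any $X$ of this form, $\E[X|C_k]=S_k(\Sigma\mathsf D)_k$. Hence $X=\beta V$ reads $\mathsf D=\beta\Sigma\mathsf D$.
\end{IEEEproof}

For independent bits, $\Sigma$ is the identity matrix, and the condition is that of \cite[Th.~11]{AA13}. For dependent bits, the hypercube must also be projected along a single eigenspace of $\Sigma$.

\subsection{Layered Codes}

In the next definition, an \emph{observation} is a finite $\sigma$-field on an extension of the probability space of $A$. It may thus contain noisy information about $A$.

\begin{definition}[Layered vectors]\label{def:layer}
For an observation $\cG$, let $j$ be the least order for which $v_A^{(j)}$ is not $\cG$-measurable. The \emph{residual} of $\cG$ is
\[
\res(\cG)=v_A^{(j)}-\E[v_A^{(j)}|\cG],
\]
or $0$ if there is no such $j$. A \emph{layered vector} is a finite sum
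\[
W=\sum_{k=1}^K\beta_k\res(\cG_k),\quad \beta_k\ge0,\quad\cG_1\subseteq\cdots\subseteq\cG_K .
\]
The \emph{defect} of the constellation is $\delta=\inf_W\E\|X-W\|^2$.
\end{definition}

The residual is the leading term of the part of the metric that $\cG$ does not predict. If the $v_a$ are distinct, it is simply $V-\E[V|\cG]$.

\begin{theorem}\label{th:ach}
For every constellation, $\alpha_-\ge1-\delta$.
\end{theorem}
\begin{IEEEproof}
Fix a chain and choose the weights that minimize $\E\|X-W\|^2$. Discard the terms that vanish and merge equal residuals. Let $j_k$ be the order associated with $\cG_k$, let $\cG_{K+1}=\sigma(\cG_K,A)$, and put $D_k=\E[\res(\cG_k)|\cG_{k+1}]$. The $D_k$ are nonzero and orthogonal, they have the same span as the residuals, and
\[
W=\sum_kb_kD_k,\qquad b_k=\sum_{l\le k,\ j_l=j_k}\beta_l .
\]
By optimality, $X-W$ is orthogonal to every $D_k$. Thus $\E\ip X{D_k}=b_k\E\|D_k\|^2$ and $\E\|W\|^2=1-\E\|X-W\|^2$.

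Let $U_k$ generate $\cG_k$, and put $s_k=b_k\eps^{1-j_k}$, which increases with $k$ for small $\eps$. For fixed $o$, define $F_{K+1}=\bq_A(o)$ and
\[
F_k(U_k,o)=s_k^{-1}\log\E\big[e^{s_kF_{k+1}(U_{k+1},o)}\,\big|\,U_k\big].
\]
Downward induction, using $\ell=O(\eps^2)$ in Lemma~\ref{lem:layer}, gives
\begin{align*}
s_k(F_{k+1}-\E[F_{k+1}|U_k])&=\eps b_kD_k+O(\eps^2),\\
F_k&=\E[\bq_A|\cG_k]+O(\eps^{j_k+1}).
\end{align*}
The same lemma, with $o=O$, now yields
\[
I_k:=s_k\E[F_{k+1}-F_k]=\rho\,b_k^2\E\|D_k\|^2+O(\eps^3)>0 .
\]

Choose $0<R_k<I_k$ and draw a random tree. Its root, at depth 1, is an i.i.d.\ sequence of $n$ copies of $U_1$. Each node at depth $k$ has $\lfloor e^{nR_k}\rfloor$ children, drawn independently and letter by letter from the law of $U_{k+1}$ given $U_k$. The leaves determine the codewords.

Consider a node at depth $k$ whose subtree is independent of the output given that node, and let $T_k$ be the largest $\bq$-metric among its leaves. Given the node and the output,
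\[
s_k^{-1}\log\E e^{s_kT_k}\le\sum_tF_k(U_{k,t},O_t)+n\sum_{l\ge k}R_l/s_l .
\]
This follows by downward induction: bound the maximum over the children by a sum, and use Jensen's inequality with $s_k\le s_{k+1}$. The bound applies to the codewords that leave the transmitted path at depth $k$. The metric of the transmitted codeword is $\sum_tF_k(U_{k,t},O_t)+n\sum_{l\ge k}I_l/s_l+o(n)$ in probability. By Markov's inequality, the error probability tends to zero.

Finally, expurgate and keep the most common type near $P$. This gives $\mathsf C(\rho)\ge\sum_kI_k=\rho\,\E\|W\|^2+O(\eps^3)$.
\end{IEEEproof}

The construction is a multilayer version of the superposition codes of \cite{SB15,Scarlett16}. The recursion for $F_k$ is the one familiar from hierarchical spin-glass bounds \cite{Guerra}.

\subsection{An Upper Bound}

The next lemma is a low-SNR version of the auxiliary-channel method of \cite{Kangarshahi,SB20}. Its error term is proportional to the metric differences, which will be needed in the Appendix.

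\begin{lemma}\label{lem:aux}
Let $\bA=(A_1,\ldots,A_n)$ be uniform on a constant-composition code with maximal error probability $p$. Fix bounded $f_a\in\cH$ and let $\eps\le\kappa\le\eps^{3/4}$. Given $\bA$, draw independent outputs $O'_t$ with laws $(1+\kappa f_{A_t})Q$. Let $\bA'$ be a posterior sample of $\bA$ given these outputs, and put $\Delta_t=\Delta_{A_tA'_t}$. For small $\eps$,
\begin{multline*}
\sum_t\E\ip{\Delta_t}{\kappa(f_{A_t}-f_{A'_t})-\eps(x_{A_t}-x_{A'_t})}\\
\le C\eps^{9/8}\sum_t\E\|\Delta_t\|+Cn\sqrt p .
\end{multline*}
\end{lemma}
\begin{IEEEproof}
Given $\bA$, couple $O'_t$ with the true output $O_t$, independently over $t$, so that they differ with probability $O(\kappa)$. By exchangeability, $\E\sum_t\Delta_t(O'_t)=0$. Unless the decoder errs, $\sum_t\Delta_t(O_t)\ge0$. The Cauchy--Schwarz inequality on the error event therefore gives
\begin{equation}\label{auxsum}
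\sum_t\E[\Delta_t(O'_t)-\Delta_t(O_t)]\le Cn\sqrt p .
\end{equation}

Condition on $\bA$ and on all auxiliary outputs except $O'_t$, and write $a=A_t$. The probability of $A'_t=a'$ depends on $O'_t$ only through a factor $1+O(\kappa)$. Furthermore,
\[
\E|\Delta_{aa'}(O'_t)-\Delta_{aa'}(O_t)|\le C\sqrt\kappa\,\|\Delta_{aa'}\| .
\]
By \eqref{expand}, the $t$th term of \eqref{auxsum} thus equals $\E\ip{\Delta_t}{\kappa f_{A_t}-\eps x_{A_t}}+O(\kappa^{3/2})\E\|\Delta_t\|$. Symmetrizing in $\bA$ and $\bA'$ completes the proof.
\end{IEEEproof}

\begin{theorem}\label{th:upper}
If $u_a\in\cH$ satisfy $\ip{u_a-u_{a'}}{e_{aa'}}\ge0$ for all $a\not\equiv_ra'$, then $\alpha_+\le\E\|X+u_A\|^2$. In particular, $\alpha_+\le1$.
\end{theorem}
\begin{IEEEproof}
Approximate $x_a+u_a+\eta g_a^{(r)}$ by bounded $f_a$ such that $f_a-x_a$ satisfies the hypothesis strictly. For small fixed $\eps$ and $\kappa=\eps$, Lemma~\ref{lem:aux} gives $\sum_t\E\|\Delta_t\|=o(n)$ as $p\to0$. The sequence of $\equiv_r$-classes determines the codeword, since two codewords with the same sequence would always tie. By Fano's inequality at each position, the rate is at most the mutual information of the auxiliary channel plus $o(1)$. That information is at most $\rho\,\E\|f_A\|^2+O(\eps^3)$. Now let $f_a\to x_a+u_a$.
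\end{IEEEproof}

\section{First-order Optimal Constellations}

\subsection{FOO Constellations for Arbitrary Codes}

\begin{theorem}\label{th:main}
A constellation is FOO if and only if $\delta=0$. More precisely, $\delta=0$ implies $\alpha_-=\alpha_+=1$, and $\delta>0$ implies $\alpha_+<1$.
\end{theorem}
\begin{IEEEproof}
The first implication follows from Theorems~\ref{th:ach} and~\ref{th:upper}. The second is proved in the Appendix.
\end{IEEEproof}

With one trivial observation, $X=W$ becomes the condition $X=\beta V$ of Theorem~\ref{th:gmi}. For independent bits, this is the hypercube condition. Theorem~\ref{th:main} says that layering is the only way to enlarge this class. Table~\ref{tab} summarizes the results.

\begin{table}
\caption{Conditions for attaining the SL.}\label{tab}
\centering
\begin{tabular}{llll}
\hline
Rate & Bits & Condition & Source\\
\hline
GMI & independent & $X=V$ & \cite{AA13}\\
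GMI & arbitrary, $V\ne0$ & $X=\beta V$ & Theorem~\ref{th:gmi}\\
Capacity & arbitrary & $X$ a limit of layered vectors & Theorem~\ref{th:main}\\
\hline
\end{tabular}
\end{table}

\begin{remark}
The proof uses only that the metric vanishes at $\eps=0$ and is analytic in $\eps$ with tame derivatives. Theorem~\ref{th:main} therefore also covers demappers that scale or linearize the log-likelihood ratios.
\end{remark}

\subsection{FOO Constellations in One Dimension}

In one dimension, the lower and upper bounds meet even when the SL is missed. The proof uses the dynamics of sticky particles \cite{Brenier}.

\begin{theorem}\label{th:1d}
Let $N=1$ and let the $v_a$ be distinct. Let $\bar X$ be the best mean-square approximation of $X$ by a nonincreasing function of $V$. Then
\[
\alpha_-=\alpha_+=1-\E\bar X^2 .
\]
The constellation is FOO if and only if $\E X=0$ and $\E[X\mathbf 1\{V>s\}]\ge0$ for all $s\in\R$.
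\end{theorem}
\begin{IEEEproof}
Order the symbols by increasing $v_a$. At time $b$, give a block $\mathcal B$ of consecutive symbols the position $\E[X-bV|A\in\mathcal B]$. Start from singletons at a large $b$, where the positions are strictly decreasing. Let $b$ decrease to $0$, and merge adjacent blocks whenever they meet.

Let $b_1<\cdots<b_K$ be the positive merging times and $b_0=0$. Let $\cG_k$ be the partition created at $b_k$, and let $\cG_{K+1}=\sigma(A)$. Then $\E[X-b_kV|\cG_{k+1}]=\E[X-b_kV|\cG_k]$, and summing over $k$ gives
\[
X-\E[X|\cG_1]=\sum_{k=1}^K(b_k-b_{k-1})\res(\cG_k).
\]
The final position $\E[X|\cG_1]$ is nonincreasing in $V$. It is orthogonal to the sum above, and that sum has nonpositive correlation with every nonincreasing function of $V$. Hence $\E[X|\cG_1]=\bar X$, and $\delta\le\E\bar X^2$.

Theorem~\ref{th:ach}, together with Theorem~\ref{th:upper} for $u_A=-\bar X$, gives the slope. Finally, $\bar X=0$ if and only if $\E[Xh(V)]\le0$ for every nonincreasing $h$, which is the stated condition.
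\end{IEEEproof}

For uniform bits and $X=V$ with distinct points, all the nontrivial inequalities are strict. Every nearby zero-mean alphabet is therefore FOO.

\subsection{FOO Constellations in Several Dimensions}

\begin{theorem}\label{th:generic}
If the $v_a$ are distinct and the constellation is FOO, then $x_a-x_{a'}=b(v_a-v_{a'})$ for some $a\ne a'$ and $b\ge0$. Consequently, if $N\ge2$ and there are $m\ge3$ independent uniform bits, then $\alpha_+<1$ for almost every zero-mean alphabet.
\end{theorem}
\begin{IEEEproof}
Write a layered vector as $W=\int_0^\infty(V-V_b)\,db$, where $V_b=\E[V|\cG_b]$ for a piecewise constant filtration. Put $\eta=\E\|X-W\|^2$. Then
\[
1-\eta=2\int_0^\infty\E\ip{X-bV}{V-V_b}\,db .
\]
Expressing conditional covariances by two conditionally independent copies of $A$ shows that the integrand is nonpositive for $b\ge b^*=\max_{a\ne a'}\|x_a-x_{a'}\|/\|v_a-v_{a'}\|$. We may thus assume that $V_b=V$ for $b\ge b^*$.

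Put $d(b)=\Var(V|\cG_b)$ and $W_b=\int_b^{b^*}(V-V_s)\,ds$. Then $\Omega(b)=\E\|W_b\|^2\le2b^*\int_b^{b^*}d(s)\,ds$. Since $W-\E[W|\cG_b]=b(V-V_b)+W_b$,
\[
\Var(X-bV|\cG_b)\le2\Omega(b)+2\eta .
\]
If no pair as in the theorem exists, the left-hand side is at least $c\,d(b)$ on $[0,b^*]$, for some $c>0$ that depends only on the constellation. Gr\"onwall's inequality gives $\Omega(0)\le C\eta$. Thus $1\le2\Omega(0)+2\eta\le C\eta$, so $\delta>0$ and Theorem~\ref{th:main} applies.

For uniform bits, $V$ is the degree-one part of the Hadamard expansion of $X$. The $v_a$ are distinct for almost every choice of this part. When $m\ge3$, any two labels are separated by a character of degree two or three. For almost every choice of the higher coefficients, $x_a-x_{a'}$ is therefore not parallel to $v_a-v_{a'}$.
\end{IEEEproof}

\subsection{Examples}

\begin{example}
Let $S_1,S_2$ be independent uniform signs, and let $X$ be proportional to $2S_1+S_2+wS_1S_2$. The GMI slope is $5/(5+w^2)$, so only $w=0$ is GMI-FOO. By Theorem~\ref{th:1d}, the capacity slope is
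\[
1-\frac{(\max\{|w|-3,0\})^2}{3(5+w^2)} .
\]
The constellation is FOO exactly when $|w|\le3$. At $w=3$, the GMI misses the SL by $4.47$~dB, while a layered code attains it with the same receiver.
\end{example}

\begin{example}
Consider PAM, rectangular quadrature amplitude modulation, or phase-shift keying (PSK) with at least four points. Use the binary reflected Gray code, place no point on a coordinate hyperplane, and let $P$ be invariant under sign changes of the coordinates. The sign bits are the only bits that contribute to $V$, so $V_i=\gamma_i\sgn X_i$ with $\gamma_i=\E|X_i|$.

Let $\cG_b$ reveal all the magnitudes $|X_i|$, and the sign of $X_i$ whenever $|X_i|\le b\gamma_i$. Then $\int_0^\infty(V-\E[V|\cG_b])\,db=X$, so all these constellations are FOO. In contrast, uniform PSK with more than four points is not GMI-FOO for any labeling \cite{AA11}.
\end{example}

\section{Conclusions}

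The constellations for which the BICM receiver can attain the SL have been characterized, for all input distributions and all codes with that distribution. They are the constellations whose input is a limit of layered vectors. This class contains the projected hypercubes of \cite{AA13} and the standard Gray-labeled constellations. With at least three uniform bits, it has interior points in one dimension and measure zero in higher dimensions.

The achievability part encodes the bit levels jointly, so it does not apply to a transmitter with independently interleaved bit streams. When $\delta>0$, the converse gives $\alpha_+<1$ but no explicit gap. The exact slope outside the setting of Theorem~\ref{th:1d} is not determined here.

\appendix[Proof of the Converse]

The first subsection proves a rigidity theorem for the Gaussian channel. The second reduces the BICM decoder to that setting, one order of the metric at a time. The third completes the proof of Theorem~\ref{th:main}.

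Several tools are borrowed: pinning by a small amount of side information \cite{Montanari}, transport along the heat flow \cite{Otto}, the I-MMSE formula \cite{Guo}, and Lindeberg's replacement method \cite{Chatterjee}. Gaussian maxima were related to estimation errors, up to constant factors, in \cite{Zadik}.

\subsection{A Rigidity Theorem}

All objects in this subsection depend on an index $n$, and $\Lambda=\Lambda_n\to\infty$. The vector $Z$ has the standard Gaussian law $\gamma$ on $\R^d$, where $d$ may also depend on $n$.

\begin{theorem}\label{th:rigid}
Let $G$ be independent of $Z$. Let $U$ and the vectors $x,v\in\R^d$ be functions of $G$, with $\|x\|^2,\|v\|^2\le C\Lambda$. Assume that
\begin{align}
D(x+Z\|\gamma|U)&=o(\Lambda),\label{H1}\\
\E\ip{x+Z}{v(G')-v}&\le o(\Lambda),\label{H2}
\end{align}
where \eqref{H2} holds uniformly over all $G'$, jointly distributed with $(G,Z)$, such that $(U,G')$ has the law of $(U,G)$.

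Then for every $\eta>0$ there are $h>0$, $K$, and, along a subsequence, $\sigma$-fields $\cY_1\supseteq\cdots\supseteq\cY_{K+1}\supseteq\sigma(U)$ generated by noisy observations of $G$, such that $\E\|\E[x|\cY_{K+1}]\|^2=o(\Lambda)$ and
\begin{equation}\label{rigid}
\E\Big\|v-\E[v|\cY_{K+1}]-h\sum_{k=1}^K\E[x|\cY_k]\Big\|^2\le\eta\Lambda .
\end{equation}
\end{theorem}

The proof needs some preparation and two lemmas.

\emph{Pinning.} Let $f_n(q)$ be the supremum of $\E\|\E[v|U,S]\|^2/\Lambda$ over the noisy observations $S$ with $I(G;S|U)\le q\Lambda$. Pass to a subsequence on which $f_n(q)\to f(q)$ for all rational $q>0$. A diagonal choice gives observations $U^*$ with information $o(\Lambda)$ whose values tend to $f(0+)$.

Adjoin $U^*$ to both $U$ and $G$, and then subtract $\E[v|U]$ from $v$. This preserves \eqref{H1} and \eqref{H2}. Moreover, for small rational $q$ and large $n$,
\begin{equation}\label{pin}
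I(G;S|U)\le q\Lambda\ \Rightarrow\ \E\|\E[v|U,S]\|^2\le(\omega(q)+o(1))\Lambda,
\end{equation}
where $\omega(q)=f(2q)-f(0+)\to0$ as $q\to0$. We take $\cY_{K+1}=\sigma(U)$. Then $\E\|\E[x|U]\|^2\le2D(x+Z\|\gamma|U)=o(\Lambda)$.

\emph{The limit space.} Realize $Z=B_1$ for a Brownian motion $B$ independent of $G$, and allow further independent randomness. Let $\lim_n$ denote the limit along a free ultrafilter. Sequences of random vectors with $\E\|u\|^2=O(\Lambda)$, modulo null sequences, form a Hilbert space $\hs$ with
\[
[u,w]=\lim_n\E\ip uw/\Lambda,\qquad|u|^2=[u,u].
\]
For $\tau<1$, let $\hs_\tau$ consist of the sequences that are measurable with respect to $(G,B_{[0,\tau]})$. Let $\hs_*$ be the closure of their union, and let $\Pi$ be the orthogonal projection onto $\hs_*$. Define
\begin{align*}
\psi(y)&=\log\E\big[e^{\ip yx-\|x\|^2/2}\,\big|\,U\big],\\
\Psi(u)&=\lim_n\E\psi(x+Z+u)/\Lambda .
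\end{align*}
The function $\psi$ is convex and $C\sqrt\Lambda$-Lipschitz, its Laplacian is at most $C\Lambda$, and $\int e^\psi d\gamma=1$. Thus $\Psi$ is convex and Lipschitz, and $\Psi(0)=0$ by \eqref{H1}.

Conditioning on $(G,B_{[0,\tau]})$ does not increase $\E\psi$, by Jensen's inequality. Adding $B_1-B_\tau$ back increases it by at most $C(1-\tau)\Lambda$. Letting $\tau\to1$ gives
\begin{equation}\label{proj}
\Psi(\Pi u)\le\Psi(u).
\end{equation}
On $\hs_*$, define the sublinear Lipschitz function
\[
J(u)=\inf_{\theta>0}\Psi(\theta u)/\theta=\lim_{\theta\downarrow0}\Psi(\theta u)/\theta .
\]
Let $\mathcal S$ be the set of $y\in\hs_*$ with $[y,w]\le J(w)$ for all $w\in\hs_*$. Then $\partial J(u)=\{y\in\mathcal S:[y,u]=J(u)\}$.

\begin{lemma}\label{lem:post}
Let $u\in\hs_\tau$, $0<\theta\le1$, $Y=x+Z+\theta u$, and $\hx=\E[x|U,Y]$. Let $G'$ be a posterior sample of $G$ given $(U,Y)$. With $C$ depending on $\tau$ and on a bound for $|u|$,
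\begin{align}
[\hx,u]&\ge J(u)-C\theta,\label{Ka}\\
[\hx,w]&\le\Psi(w)+C\theta\quad\text{for all }w\in\hs,\label{Kb}\\
\lim_nI(G;G'|U)/\Lambda&\le|\hx|^2+C\theta.\label{Kc}
\end{align}
\end{lemma}
\begin{IEEEproof}
For $s>\tau$, convexity of divergence gives
\begin{equation}\label{smooth}
D\big(B_s+\theta u\,\|\,\mathcal N(0,sI)\,|\,G\big)\le\frac{\theta^2\E\|u\|^2}{2(s-\tau)} .
\end{equation}
By de Bruijn's identity, the derivative of this divergence in $s$ is minus half the relative Fisher information, which is nonincreasing in $s$. Integrate over $[(1+\tau)/2,1]$. The score $\sigma$ of $Z+\theta u$ given $G$, relative to $\gamma$, then satisfies $\E\|\sigma\|^2\le C\theta^2\Lambda$.

Let $\phi$ be the log-density of $Y$ given $U$, relative to $\gamma$. Then $\nabla\phi(Y)=\hx+\E[\sigma|U,Y]$. The law of $Y$ is a mixture of Gaussians with covariance $(1-\tau)I$, so $\nabla^2\phi\succeq-I/(1-\tau)$. Using the variational formula for divergence twice,
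\begin{align*}
\E\psi(Y)&\le D(Y\|\gamma|U)=\E\phi(Y)\\
&\le\E\phi(x+Z)+\theta\E\ip{\nabla\phi(Y)}u+C\theta^2\Lambda\\
&\le D(x+Z\|\gamma|U)+\theta\E\ip\hx u+C\theta^2\Lambda .
\end{align*}
Since $\theta J(u)\le\Psi(\theta u)$, this proves \eqref{Ka}.

By \eqref{smooth} with $s=1$,
\begin{equation}\label{info}
I(G;Y|U)\le D(Y\|\gamma|G)\le\tfrac12\E\|x\|^2+C\theta\Lambda .
\end{equation}
Also, $\E\ip Y\hx=\E\ip Yx=\E\|x\|^2+O(\theta\Lambda)$. The Gibbs variational inequality, with the posterior of $G$ as test law, gives
\begin{multline*}
\E\psi(x+Z+w)\ge\E\ip{Y-\theta u+w}\hx\\-\tfrac12\E\|x\|^2-I(G;Y|U).
\end{multline*}
Together these prove \eqref{Kb}.

Finally, $I(G;G'|U)=I(G;Y|U)-I(G';Y|G)$, because $G$ and $G'$ are independent and identically distributed given $(U,Y)$. By data processing and the variational formula,
\begin{align*}
I(G';Y|G)&\ge I(G';Z|G)\ge\E\big[\ip Z{x(G')}-\tfrac12\|x(G')\|^2\big]\\
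&=\E\ip{Y-x-\theta u}\hx-\tfrac12\E\|x\|^2\\
&\ge\tfrac12\E\|x\|^2-\E\|\hx\|^2-C\theta\Lambda .
\end{align*}
With \eqref{info}, this proves \eqref{Kc}.
\end{IEEEproof}

We record three consequences. First, applying \eqref{Kb} to $\sqrt\theta\,w$ gives
\begin{equation}\label{Kd}
[\hx,w]\le J(w)+o(1)\quad\text{as }\theta\to0
\end{equation}
for each fixed $w\in\hs_*$, uniformly over bounded $u\in\hs_\tau$.

Second, $[\hx,x]=|\hx|^2$. If $\hx$ is formed with $u-\lambda x$ in place of $u$, then \eqref{Ka} and \eqref{Kd} give, uniformly over bounded $\lambda\ge0$,
\begin{equation}\label{Ke}
\lambda|\hx|^2\le J(u)-J(u-\lambda x)+o(1).
\end{equation}

Third, the I-MMSE formula reads
\[
D(x+Z\|\gamma|U)=\int_0^1s\,\E\|\E[x|U,sx+Z]\|^2\,ds,
\]
and the expectation is nondecreasing in $s$. By \eqref{H1}, $\hx=0$ in $\hs$ when $u=-x$. Then \eqref{Kb} yields $\Psi\ge0$, and hence $J\ge0$.

\begin{lemma}\label{lem:sphere}
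For every $u\in\hs_*$, the element $y$ of least norm in $\partial J(u)$ satisfies $[y,x]=|y|^2$.
\end{lemma}
\begin{IEEEproof}
For $u\in\hs_\tau$, take a weak limit $z$ of $\Pi\hx$ as $\theta\to0$. By \eqref{Ka}, \eqref{Kd}, and $[\hx,x]=|\hx|^2$,
\begin{equation}\label{ball}
z\in\partial J(u),\qquad|z|^2\le[z,x].
\end{equation}
By density and weak compactness, such a $z$ exists for every $u\in\hs_*$.

Put $\sigma_\lambda=(J(u)-J(u-\lambda x))/\lambda$. By convexity, $\sigma_\lambda$ increases to a limit $\sigma_0$ as $\lambda\downarrow0$. If $z_\lambda$ satisfies \eqref{ball} at $u-\lambda x$, then $|z_\lambda|^2\le[z_\lambda,x]\le\sigma_\lambda$. A weak limit gives $z\in\partial J(u)$ with
\[
|z|^2\le[z,x]\le\sigma_0 .
\]
It remains to show that $\sigma_0\le|y|^2$. Uniqueness of the element of least norm then forces $z=y$, with equality throughout.

Let first $u\in\hs_\tau$ and $0<\lambda_0<\lambda_1$. Put $Y_\lambda=x+Z+\theta(u-\lambda x)$. Given $U$, the laws of $Y_\lambda$ solve the continuity equation with velocity $-\theta\E[x|U,Y_\lambda]$. The quadratic Wasserstein distance between the endpoints of such a curve is at most the integral of the $L^2$ norm of the velocity \cite[Th.~8.3.1]{AGS}. Hence there is $w\in\hs$ such that $Y_0+\theta w$ has the law of $Y_{\lambda_1}$ given $U$, and
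\[
|w|\le C\lambda_0+\lambda_1\sqrt{\sigma_{\lambda_0}}+o(1)\quad\text{as }\theta\to0 .
\]
Here the velocity on $[\lambda_0,\lambda_1]$ was bounded by applying \eqref{Ke} to a maximizing sequence $\lambda=\lambda_n$.

For every $y'\in\mathcal S$, \eqref{proj} and the equality of laws give
\[
[y',u+w]\le J(\Pi(u+w))\le\frac{\Psi(\theta(u+w))}\theta=\frac{\Psi(\theta(u-\lambda_1x))}\theta .
\]
Letting $\theta\to0$,
\[
[y',u]-J(u-\lambda_1x)\le|y'|\big(C\lambda_0+\lambda_1\sqrt{\sigma_{\lambda_0}}\big).
\]
Both sides are continuous in $u$, so this holds on all of $\hs_*$. Take $y'=y$, and let first $\lambda_0$ and then $\lambda_1$ tend to zero. This gives $\sigma_0\le|y|\sqrt{\sigma_0}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:rigid}]
A convex Lipschitz function on a Hilbert space has a gradient flow \cite[Ch.~III]{Brezis}. That is, there is a Lipschitz curve $u(\lambda)$ in $\hs_*$ with $u(0)=v$ such that, almost everywhere,
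\[
u'=-y,\qquad J(u)'=-|y|^2,
\]
where $y$ is the element of least norm in $\partial J(u(\lambda))$. Homogeneity gives $(|u|^2)'=-2J(u)$. Since $J\ge0$, we obtain $|u(L)|\le|v|$, $J(u(L))\le|v|^2/(2L)$, and
\[
\int_0^L\lambda|y|^2\,d\lambda\le\int_0^LJ(u)\,d\lambda\le\tfrac12|v|^2 .
\]
By Lemma~\ref{lem:sphere}, $[y,v]\le J(v-\lambda x)+\lambda|y|^2$. Integration yields
\begin{equation}\label{flow}
2\int_0^LJ(v-\lambda x)\,d\lambda\ge|v|^2-2[v,u(L)].
\end{equation}

We next bound the last term. Choose $\tau$ and $u\in\hs_\tau$ within $1/L$ of $u(L)$. Form $Y$, $\hx$, and $G'$ with the perturbation $\tilde u=u-x/\sqrt L$. For small $\theta$, \eqref{Ke} gives $|\hx|^2\le C/\sqrt L$, with $C$ independent of $L$. By \eqref{Kc} and \eqref{pin}, $|\E[v|U,G']|\to0$ as $L\to\infty$. Consequently,
\[
|\E[v|U,Y]|^2=[v,v(G')]\le|v|\,|\E[v|U,G']|\to0 .
\]
Exchangeability gives $\E\ip Y{v(G')-v}=0$. Subtracting this from \eqref{H2},
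\[
[\tilde u,v]\le[\tilde u,v(G')]=[\tilde u,\E[v|U,Y]]\to0 .
\]
Thus $\limsup_L[v,u(L)]\le0$. By \eqref{flow}, there are $h$ and $K$ with
\[
2h\sum_{k=1}^KJ(v-khx)\ge|v|^2-\eta/2 .
\]

For small $\theta$, let $Y_k=(1-\theta kh)(x+\theta v)+Z_k$. Choose the standard Gaussian vectors $Z_k$ so that $Y_{k+1}$ is a noisy observation of $Y_k$. Put $\cY_k=\sigma(U,Y_k,\ldots,Y_K)$ and $X_k=\E[x|\cY_k]$. By \eqref{Ka},
\[
[X_k,v-khx]\ge J(v-khx)-O(\theta).
\]
Since $[X_k,X_l]=[X_k,x]$ for $l\le k$,
\[
\Big|v-h\sum_kX_k\Big|^2\le|v|^2-2h\sum_k[X_k,v-khx]\le\frac\eta2+O(\theta).
\]
For small $\theta$, this gives \eqref{rigid} for infinitely many $n$.
\end{IEEEproof}

\subsection{Reduction to the Gaussian Channel}

Assume that $\alpha_+=1$. Then there is a sequence $\eps\to0$ and, for each $\eps$, a constant-composition code of length $n$ with the following properties:
\begin{itemize}
\item its composition tends to $P$;
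\item $\Lambda=\eps^2n\to\infty$, and the logarithm of its size is $(1/2+o(1))\Lambda$;
\item its maximal error probability satisfies $p\le e^{-1/\eps}$.
\end{itemize}
Let $\bA$ be a uniform codeword. The $x_a$ and the $v_a^{(j)}$, $j\le r$, span a finite-dimensional subspace of $\cH$. In its $n$th power, define
\[
x=\eps(x_{A_t})_{t\le n},\qquad v_j=\eps(v^{(j)}_{A_t})_{t\le n},
\]
and let $Z$ be an independent standard Gaussian vector. With $\bq_a^{\,j}=\sum_{i\le j}\eps^iv_a^{(i)}$, define the pseudometrics
\[
d_j(\ba,\ba')=\sum_t\|\bq^{\,j}_{a_t}-\bq^{\,j}_{a'_t}\|,\qquad d_0=0 .
\]

\begin{lemma}\label{lem:genie}
There are noisy observations $U_1,\ldots,U_r$ of $\bA$, where $U_j$ contains $U_{j-1}$ and $U_0$ is constant, such that:
\begin{enumerate}
\item If $(\bA',U_j)$ has the law of $(\bA,U_j)$, then $\E d_j(\bA,\bA')=O(\eps^{j+5/4}n)$. In particular, $A_t\not\equiv_jA'_t$ at $o(n)$ positions on average, and $\Var(v_i|U_j)=o(\Lambda)$ for $i\le j$.
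\item $I(\bA;U_r)=(1/2+o(1))\Lambda$.
\item If $G$ contains $U_{j-1}$ and is independent of $U_j$ given $(\bA,U_{j-1})$, then $I(\bA;U_j|G)\le C\Var(v_j|G)+o(\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Apply Lemma~\ref{lem:aux} with $f=g^{(j)}$ and $\kappa=K\eps$, and call the auxiliary output $O'(K)$. Split $\sum_t\E\|\Delta_t\|=S+S'$, where $S$ collects the pairs with $A_t\not\equiv_jA'_t$. Then $S'\le C\eps^{j+1}n$, and $S'=0$ if $j=r$. By \eqref{gdef}, $KS\le C(S+S'+n\sqrt p/\eps)$. Hence there is a constant $K_0$ such that
\begin{equation}\label{Sbound}
S\le C(S'+n\sqrt p/\eps)/K\quad\text{for }K_0\le K\le\eps^{-1/4}.
\end{equation}
Each position with $A_t\not\equiv_jA'_t$, called a mismatch, contributes at least $\eps^j/C$ to $S$. Let
\[
U_j=\big(U_{j-1},O'(K_0),O'(\eps^{-1/4})\big),
\]
with independent noises.

Part 1 follows from \eqref{Sbound} and the triangle inequality, passing through a posterior sample given $O'(\eps^{-1/4})$. For $j=r$, the fraction of mismatches is smaller than any power of $\eps$. Fano's inequality then gives part 2, as in the proof of Theorem~\ref{th:upper}.

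For part 3, bound divergence by $\chi^2$-divergence at each position. Given any side information, $O'(K)$ then carries at most $CK^2\eps^2$ nats per expected mismatch between $\bA$ and a posterior sample. For $K=K_0$ and side information $G$, this is at most
\[
C\sum_{i\le j}\Var(v_i|G)=C\Var(v_j|G)+o(\Lambda).
\]
Once $O'(K_0)$ is also given, \eqref{Sbound} leaves $O(\eps n)$ mismatches. The output with $K=\eps^{-1/4}$ therefore adds only $O(\sqrt\eps\Lambda)$.
\end{IEEEproof}

\begin{lemma}\label{lem:gauss}
Uniformly over all $\bA'$, jointly distributed with $(\bA,U_{j-1},Z)$, such that $(\bA',U_{j-1})$ has the law of $(\bA,U_{j-1})$,
\[
\E\ip{x+Z}{v_j(\bA')-v_j}\le o(\Lambda).
\]
\end{lemma}
\begin{IEEEproof}
Let $\mathcal B(\ba)$ be the set of codewords $\ba'$ with $d_{j-1}(\ba,\ba')\le\eps^{j+1/8}n$. By Lemma~\ref{lem:genie}, $\bA'\in\mathcal B(\bA)$ with probability $1-o(1)$. The largest absolute value of the inner product over the code has $L^2$ norm $O(\Lambda)$. It thus suffices to show, uniformly over codewords $\ba$, that
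\begin{equation}\label{maxgoal}
\E\max_{\ba'\in\mathcal B(\ba)}\ip{x(\ba)+Z}{v_j(\ba')-v_j(\ba)}\le o(\Lambda).
\end{equation}

Fix $L,\eta>0$ and bounded $w_a\in\cH$ with $\|w_a-v_a^{(j)}\|\le\eta$. Transmit $\ba$ over the true channel, and put
\begin{align*}
\Gamma(\ba')&=\eps\sum_t(w_{a'_t}-w_{a_t})(O_t),\\
F&=L^{-1}\log\sum_{\ba'\in\mathcal B(\ba)}e^{L\Gamma(\ba')}.
\end{align*}
Draw $\bA''\in\mathcal B(\ba)$ with probability proportional to $e^{L\Gamma}$. Both $\max\Gamma$ and the mean of $\Gamma(\bA'')$ given the outputs are within $\Lambda/L$ of $F$. Since the decoder errs with probability at most $p$,
\begin{equation}\label{dec}
\eps^{1-j}\,\E\sum_t(\bq_{A''_t}-\bq_{a_t})(O_t)\le o(\Lambda).
\end{equation}
Write $\bq_a=\bq_a^{\,j-1}+\eps^jw_a+\eps^jh_a$, where $h_a$ is tame and $\|h_a\|\le2\eta$. We consider the three parts of \eqref{dec} in turn.

Given the other outputs, the law of $A''_t$ depends on $O_t$ only through a factor $1+O(\eps)$. Together with \eqref{expand}, this bounds the first part by $O(\eps^{2-j})\E d_{j-1}(\ba,\bA'')=o(\Lambda)$. The second part is $\E\Gamma(\bA'')$.

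In the third part, each $h_{a'}(O_t)$ has mean $O(\eta\eps)$ and second moment $O(\eta^2)$ for small $\eps$. After symmetrization, the sub-Gaussian maximal inequality over at most $e^\Lambda$ codewords bounds this part by $C\eta\Lambda$. The constant does not depend on $L$ or $\eta$. Therefore,
\[
\E F\le(1/L+C\eta+o(1))\Lambda .
\]

The third derivatives of $F$ in each of the independent bounded vectors $(w_a(O_t))_{a\in\cA}$ are $O(\eps^3)$. Replacing these vectors one at a time by Gaussian vectors with the same means and covariances changes $\E F$ by $O(\eps^3n)=o(\Lambda)$. By \eqref{expand}, the Gaussian vectors can be coupled with $(\ip{\eps x_{a_t}+Z_t}{v_a^{(j)}})_{a\in\cA}$ so that the differences are Gaussian and independent over $t$, with means $O(\eta\eps)$ and standard deviations $O(\eta)$. The maximal inequality then bounds the left-hand side of \eqref{maxgoal} by $(1/L+C\eta+o(1))\Lambda$. Let $L\to\infty$ and $\eta\to0$.
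\end{IEEEproof}

\subsection{Construction of the Layers}

Fix $j$ and write $U=U_{j-1}$. For a noisy observation $G$ of $\bA$ that contains $U$, put
\[
x_G=\E[x|G]-\E[x|U],\quad v_G=\E[v_j|G],
\]
and $e_G^2=\Var(v_j|G)/\Lambda$. Given $G'$ as in \eqref{H2}, draw $\bA$ given $G$ and $\bA'$ given $G'$, conditionally independently of everything else. Lemma~\ref{lem:gauss} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{inherit}
\E\ip{x_G+Z}{v_{G'}-v_G}\le(Ce_G+o(1))\Lambda .
\end{equation}

Let $Y=x_G+\zeta v_G+Z$ with $0<\zeta\le1$, and take $G'$ to be a posterior sample given $(U,Y)$. Since $\E\ip Y{v_{G'}-v_G}=0$, the left-hand side of \eqref{inherit} equals $\zeta\Var(v_G|U,Y)$. Part 3 of Lemma~\ref{lem:genie}, applied to a fresh copy of $U_j$, now gives
\[
I(\bA;U_j|U)\le I(G;Y|U)+C\big(e_G/\zeta+e_G^2+o(1)\big)\Lambda .
\]
Here $I(G;Y|U)=\frac12\E\|x_G+\zeta v_G\|^2-D(Y\|\gamma|U)$. The log-density of $x_G+Z$ relative to $\gamma$ is $C\sqrt\Lambda$-Lipschitz. Using it as a test function shows that $D(Y\|\gamma|U)\ge D(x_G+Z\|\gamma|U)-C\zeta\Lambda$. Optimizing over $\zeta$,
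\begin{multline}\label{tight}
I(\bA;U_j|U)+D(x_G+Z\|\gamma|U)\\\le\tfrac12\E\|x_G\|^2+(C\sqrt{e_G}+o(1))\Lambda .
\end{multline}

Take $G=U_j$, for which $e_G=o(1)$, and write $x_j=x_{U_j}$. Sum \eqref{tight} over $j$. The mutual informations add up to $(1/2+o(1))\Lambda$. The $x_j$ are martingale differences of $x$, and $\E\|x\|^2=(1+o(1))\Lambda$. It follows that
\begin{align}
\E\Big\|x-\sum_jx_j\Big\|^2&=o(\Lambda),\label{sum}\\
D(x_j+Z\|\gamma|U_{j-1})&=o(\Lambda),\label{undet}\\
I(\bA;U_j|U_{j-1})&=\tfrac12\E\|x_j\|^2+o(\Lambda).\nonumber
\end{align}
Substituting the last line into \eqref{tight} shows that every noisy observation $G$ of $U_j$ that contains $U_{j-1}$ satisfies
\begin{equation}\label{xknown}
\Var(x_j|G)\le(C\sqrt{e_G}+o(1))\Lambda .
\end{equation}

By \eqref{inherit} and \eqref{undet}, Theorem~\ref{th:rigid} applies with $(G,U,x,v)=(U_j,U_{j-1},x_j,v_{U_j})$. From now on, errors are measured in the norm $(\E\|\cdot\|^2/\Lambda)^{1/2}$. Put $X_k=\E[x_j|\cY_k]$ and $D_k=X_k-X_{k+1}$. Since $\Var(v_j|U_j)=o(\Lambda)$, \eqref{rigid} gives
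\begin{equation}\label{resk}
v_j-\E[v_j|\cY_k]=\sum_{l<k}lh\,D_l+O(\sqrt\eta),\quad k\le K+1 .
\end{equation}
Fix a large number $B$. Let $b_l=\min\{B,1/(lh)\}$ for $l\le K$ and $b_{K+1}=0$. Then
\begin{multline}\label{layers}
\sum_{k=2}^{K+1}(b_{k-1}-b_k)\big(v_j-\E[v_j|\cY_k]\big)\\
=\sum_{l=1}^Kb_l\,lh\,D_l+O(B\sqrt\eta),
\end{multline}
and the weights on the left are nonnegative.

Let $k_0=\min\{\lceil1/(Bh)\rceil,K+1\}$. The coefficient $b_llh$ lies in $[0,1]$, and it equals $1$ for $l\ge k_0$. The $D_l$ are orthogonal and $X_{K+1}=o(1)$. The last sum in \eqref{layers} therefore differs from $x_j$ by at most the norm of $x_j-X_{k_0}$, plus $o(1)$. By \eqref{resk}, $e_G\le C(1/B+\sqrt\eta)$ for $G=\cY_{k_0}$, so \eqref{xknown} bounds that norm. Choosing first $B$ large and then $\eta$ small makes \eqref{layers} arbitrarily close to $x_j$.

Do this for $j=1,\ldots,r$, passing to a further subsequence each time. Adjoin to the $\sigma$-fields of order $j$ all the observations used for lower orders. These are noisy observations of $U_{j-1}$, so no conditional expectation changes. The $\sigma$-fields now form a single chain. By \eqref{sum}, $x$ is approximated to any prescribed accuracy by the sum of the left-hand sides of \eqref{layers}. The weights and the number of terms do not depend on $n$.

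Finally, let $T$ be uniform on $\{1,\ldots,n\}$, put $A=A_T$, and adjoin $T$ to every $\sigma$-field. The normalized errors become single-letter mean-square errors. Three modifications remain, each of which changes the conditional expectations by $o(1)$ in $L^2$:
\begin{itemize}
\item Adjoin the $\equiv_{j-1}$-class of $A$ to the $\sigma$-fields of order $j$. By Lemma~\ref{lem:genie}, this class can be guessed from $(T,U_{j-1})$ with error probability $o(1)$.
\item Replace the $\sigma$-fields by a chain of finite subfields that still contain these classes.
\item Reweight the law of $A$ from the code composition to $P$, which multiplies all probabilities by $1+o(1)$.
\end{itemize}
After these changes, each term $v_A^{(j)}-\E[v_A^{(j)}|\cG]$ is either zero or $\res(\cG)$. Thus $X$ is approximated arbitrarily well by layered vectors, and $\delta=0$. This completes the proof of Theorem~\ref{th:main}.

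\end{document}
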